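\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem*{theorem*}{Theorem}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Osserman-type inequality for flat fronts]{
 An elementary proof of the Osserman-type inequality
 for flat fronts in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53A35}

\begin{document}
\begin{abstract}
 We give a short, self-contained proof of the Osserman-type inequality
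 of Kokubu, Umehara and Yamada for complete flat fronts in hyperbolic
 3-space, including the fact that equality holds exactly when all ends
 are embedded. It uses one harmonic function, the position of the front
 along its normal geodesics, in place of the Weierstrass-type
 representation and the asymptotic theory of ends.
\end{abstract}
\maketitle

\section*{Introduction}

Horospheres and hyperbolic cylinders exhaust the complete flat surfaces
immersed in hyperbolic $3$-space $H^3$. Many more appear once mild
singularities are allowed. Building on work of G\'alvez, Mart\'\i{}nez and
Mil\'an \cite{GMM}, Kokubu, Umehara and Yamada \cite{KUY} developed a global
theory of such surfaces. The purpose of this paper is to give an elementary
proof of their main theorem. We first recall its setting.

Let $M^2$ be a connected $2$-manifold. A smooth map $f\colon M^2\to H^3$ is
a {\it front\/} if it has a smooth unit normal field $\nu$ for which
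$(f,\nu)$ is an immersion into the unit tangent bundle. Points where $f$
itself is not an immersion are {\it singular}. The front is {\it flat\/} if,
near each point, one of the parallel fronts $f_s=\exp_f(s\nu)$ is an
immersion of zero Gaussian curvature. It is {\it complete\/} if its first
fundamental form $ds^2$ agrees with a complete Riemannian metric outside a
compact set. In that case the singular set is compact and divergent paths
have infinite length.

The geodesic through $f(p)$ with velocity $\nu(p)$ runs from a point
$G_*(p)$ of the ideal boundary $\partial H^3=\C\cup\{\infty\}$ to a
different point $G(p)$. This defines the {\it hyperbolic Gauss maps\/} $G$
and $G_*$. A flat front induces a complex structure on $M^2$ for which both
are holomorphic (see Remark~\ref{rem:hol}). The theorem concerns the case
\[
   M^2=\overline M^2\setminus\{p_1,\dots,p_n\},
\]
where $\overline M^2$ is a compact Riemann surface. The {\it end\/} $p_j$ is
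{\it regular\/} if $G$ and $G_*$ are meromorphic at $p_j$, and
{\it embedded\/} if $f$ embeds some punctured neighborhood of $p_j$. When
all ends are regular, the degrees of $G$ and $G_*$ on $\overline M^2$ are
defined, a constant map having degree $0$.

\begin{theorem*}[{\cite[Theorem 3.13]{KUY}}]
 Let $f\colon\overline M^2\setminus\{p_1,\dots,p_n\}\to H^3$ be an
 orientable complete flat front, each end of which is regular. Then
 \[
     \deg G+\deg G_*\ge n,
 \]
 with equality precisely when every end is embedded.
\end{theorem*}

The model for this statement is Osserman's inequality for complete minimal
surfaces in $\R^3$, whose equality case is also characterized by embedded
ends \cite{O,JM}.

The inequality comes from counting the zeros and poles of $G-G_*$, and we
keep this count from \cite{KUY}. The difficulty is the equality case: one
must show that an end is embedded if and only if the zero of $G-G_*$ there
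is simple. In \cite{KUY} this is deduced, by comparing Schwarzian
derivatives, from three results of \cite{GMM}. These are the finite order of
the canonical forms (Lemma~2), the characterization of regular ends by the
Hopf differential (Theorem~4), and a criterion for embeddedness (Theorem~5).
All three rest on the Weierstrass-type representation. Kokubu, Rossman,
Umehara and Yamada later described regular ends in much greater detail
\cite{KRUY1,KRUY2}, again through that representation and the finite order
of the canonical forms. To our knowledge, every earlier treatment follows
this route.

We use none of these results. In the upper half-space, $f(p)$ lies on the
semicircle from $G_*(p)$ to $G(p)$, at a signed distance $t(p)$ from its
top. The function $t$ is harmonic, and its differential is explicit
(Section~\ref{sec:local}). Near an end there are no singular points, so a
harmonic function closely related to $t$ cannot change sign. This one
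observation shows that the horizontal projection of the end is
$w\mapsto w^m$ in a $C^1$ coordinate, where $m$ is the order of the zero of
$G-G_*$ (Section~\ref{sec:ends}). The theorem follows at once. Only
elementary function theory and the inverse function theorem are needed.

\bigskip
Several ingredients have precedents. Treating a flat surface as the
orthogonal surface of a family of geodesics goes back to Bianchi; see
Roitman \cite{R}. Lemma~\ref{lem:local} is a rewriting of known formulas,
namely \cite[Theorem~2.11]{KUY} in the half-space form of Corro,
Mart\'\i{}nez and Mil\'an \cite[Section~2]{CMM}, who also work with a
harmonic function. The argument that $G=G_*$ at an end is that of
\cite[Lemma~3.10]{KUY}. The case $c=0$ of Lemma~\ref{lem:t} has a
counterpart in the proof of \cite[Theorem~3.3]{KRUY1}. That a complete
regular end is asymptotic to a finite cover of a rotational end is shown in
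\cite{GMM,KRUY2}, and reading off embeddedness from a multigraph is familiar
from minimal surfaces (cf.\ \cite{JM}). What is offered here is the direct
passage from the absence of singular points to the multigraph.

\section{Local properties of fronts in the upper half-space}
\label{sec:local}

We use the model $H^3=\{(\zeta,h)\in\C\times\R\,;\,h>0\}$ with the metric
$(|d\zeta|^2+dh^2)/h^2$. Let $f=(\zeta,h)$ be a front. On the open set where
$G$ and $G_*$ are finite, put
\[
    S:=\frac{G+G_*}{2},\qquad R:=\frac{G-G_*}{2}\ne 0 .
\]
The geodesic from $G_*(p)$ to $G(p)$ is the vertical semicircle with center
$S(p)$ and radius $|R(p)|$. Parametrizing it by arclength from its top, we
obtain a single-valued smooth real function $t$ such that
\begin{equation}\label{eq:f}
    \zeta=S+R\tanh t,\qquad h=\frac{|R|}{\cosh t}.
\end{equation}

\begin{lemma}\label{lem:local}
 The function $t$ satisfies
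 \begin{equation}\label{eq:dt}
     dt=-\Re\frac{dS}{R},
 \end{equation}
 and the first fundamental form is
 \begin{equation}\label{eq:ds}
     ds^2=|\alpha+\bar\beta|^2,\qquad\text{where}\quad
     \alpha:=e^{t}\frac{dG}{2R},\quad \beta:=-e^{-t}\frac{dG_*}{2R}.
 \end{equation}
 If $G$ and $G_*$ are holomorphic, then $t$ is harmonic, and $f$ is singular
 exactly where $e^{2t}|dG|=|dG_*|$.
\end{lemma}

\begin{proof}
 Set $\sigma=dS/R$ and $\tau=dR/R$, so that
 \[
    \alpha+\beta=\sigma\sinh t+\tau\cosh t,\qquad
    \alpha-\beta=\sigma\cosh t+\tau\sinh t .
 \]
 Let $e_1,e_2,e_3$ be the hyperbolic unit vectors at $f$ in the directions
 $(R,0)$, $(iR,0)$, $(0,1)$. Differentiating \eqref{eq:f} gives
 $df=X_1e_1+X_2e_2+X_3e_3$ with
 \[
    X_1+iX_2=\sigma\cosh t+\tau\sinh t+\frac{dt}{\cosh t},\qquad
    X_3=\Re\tau-\tanh t\,dt .
 \]
 The unit tangent of the semicircle is $\nu=(e_1-\sinh t\,e_3)/\cosh t$.
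 With $e:=(\sinh t\,e_1+e_3)/\cosh t$, the frame $(\nu,e,e_2)$ is
 orthonormal, and
 \[
    \langle df,\nu\rangle=dt+\Re\sigma,\qquad
    \langle df,e\rangle=\Re(\alpha+\beta),\qquad
    \langle df,e_2\rangle=\Im(\alpha-\beta).
 \]
 The first of these vanishes, which is \eqref{eq:dt}. The other two are the
 real and imaginary parts of $\alpha+\bar\beta$, which gives \eqref{eq:ds}.

 If $G$ and $G_*$ are holomorphic, then $t$ is harmonic by \eqref{eq:dt}.
 Writing $\alpha=a\,dz$ and $\beta=b\,dz$, we see that the real-linear map
 $\alpha+\bar\beta$ has determinant $|a|^2-|b|^2$. This proves the last
 assertion.
\end{proof}

\begin{remark}\label{rem:hol}
 Flatness enters the proof only through the holomorphicity of $G$ and $G_*$,
 which the statement of the theorem already presupposes. For completeness,
 we note that this classical fact (see \cite{GMM,KUY,R}) also follows from
 Lemma~\ref{lem:local}.

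 Passing to $f_s$ replaces $(\alpha,\beta)$ by $(e^s\alpha,e^{-s}\beta)$ and
 preserves $\alpha\wedge\beta$, so we may assume locally that $f$ is a flat
 immersion. Its principal curvatures then satisfy $k_1k_2=1$. The signed
 area element $dA_s$ of $f_s$ is
 \[
   \tfrac i2(e^s\alpha+e^{-s}\bar\beta)\wedge(e^s\bar\alpha+e^{-s}\beta)
   =(\cosh s-k_1\sinh s)(\cosh s-k_2\sinh s)\,dA_0 .
 \]
 Comparing the constant terms in powers of $e^s$ gives
 $-\Im(\alpha\wedge\beta)=\frac12(1-k_1k_2)\,dA_0=0$. Also
 $2\alpha\wedge\beta=\sigma\wedge\tau=d\sigma$ has zero real part by
 \eqref{eq:dt}. Hence $\alpha\wedge\beta=0$.

 Differentiating the metric $|e^s\alpha+e^{-s}\bar\beta|^2$ of $f_s$ twice
 at $s=0$ shows that the Sasakian metric
 $ds^2+\langle\nabla\nu,\nabla\nu\rangle$ equals
 $2(|\alpha|^2+|\beta|^2)$. It is positive definite because $f$ is a front.
 So $\alpha$ and $\beta$ span the $(1,0)$-covectors of a complex structure
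 compatible with this metric. This is the complex structure used in
 \cite{KUY}, and $G$ and $G_*$ are holomorphic for it.
\end{remark}

\section{Flat fronts with complete regular ends}
\label{sec:ends}

Let $f$ be as in the theorem. Fix a point $q\in M^2$. After an
orientation-preserving isometry of $H^3$, we may assume that $G$ and $G_*$
are finite at $q,p_1,\dots,p_n$. This affects neither the degrees nor the
embeddedness of ends. Let $m_j\ge0$ be the order of vanishing of $G-G_*$ at
$p_j$.

Fix an end $p=p_j$ and write $m=m_j$. Let $\Delta$ be a coordinate disc
centered at $p$, to be shrunk when necessary, and put
$\Delta^*=\Delta\setminus\{p\}$. By completeness, we may assume that $f$ has
no singular points in $\Delta^*$.

First, $m\ge1$. Otherwise $dS/R$ would be holomorphic on $\Delta$. Then $t$
and $f$ would extend smoothly to $p$ by \eqref{eq:dt} and \eqref{eq:f}, and
a radius of $\Delta^*$ would have finite length, contrary to completeness.

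We may therefore choose the coordinate $z$ on $\Delta$ so that $R=z^m$. Set
$\kappa:=dS/dR$, which is meromorphic on $\Delta$ and holomorphic on
$\Delta^*$. Since $dG=(\kappa+1)\,dR$ and $dG_*=(\kappa-1)\,dR$,
Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:end}
    dt=-m\Re\Bigl(\kappa\,\frac{dz}{z}\Bigr)
    \qquad\text{and}\qquad
    e^{2t}|\kappa+1|\ne|\kappa-1|
    \qquad\text{on }\Delta^*.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:t}
 The function $\kappa$ is holomorphic at $0$, and $c:=\kappa(0)$ is real.
 If $c\ne0$, then $t\to(\operatorname{sgn}c)\,\infty$ as $z\to0$.
 If $c=0$, then $t$ has a finite non-zero limit.
\end{lemma}

\begin{proof}
 Let $c$ be the constant term of the Laurent series of $\kappa$. Since $t$
 is single-valued, $0=\oint dt=2\pi m\Im c$. Integrating term by term, we get
 \begin{equation}\label{eq:t}
     t=-mc\log|z|+\Re F(z),
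 \end{equation}
 where $F$ is meromorphic and has a pole at $0$ if and only if $\kappa$ does.

 Suppose that $\kappa(0)$ is $\infty$ or $0$. Then
 $\log|(\kappa+1)/(\kappa-1)|$ is harmonic near $0$ and vanishes at $0$. By
 \eqref{eq:end}, the harmonic function
 \[
     u:=2t+\log\left|\frac{\kappa+1}{\kappa-1}\right|
 \]
 has no zeros on the connected set $\Delta^*$, so it has constant sign there.

 If $\kappa(0)=\infty$, then $u=\Re(az^{-k})+o(|z|^{-k})$ with $a\neq 0$ and
 $k\ge1$, by \eqref{eq:t}. Such a function takes both signs, a
 contradiction. Hence $\kappa$ and $F$ are holomorphic at $0$, and
 $\kappa(0)=c$. The assertion for $c\neq0$ now follows from \eqref{eq:t}.

 If $c=0$, then $t$ and $u$ are harmonic on all of $\Delta$. Since $u$ has
 constant sign on $\Delta^*$, the mean value property gives
 $2t(0)=u(0)\ne0$.
\end{proof}

\begin{proposition}\label{prop:graph}
 There is a $C^1$ coordinate $w$ centered at $p$ such that
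 $\zeta=S(p)+w^m$ on a punctured neighborhood of $p$.
\end{proposition}

\begin{proof}
 After a horizontal translation, $S(p)=0$. Since
 $dS=m\kappa z^{m-1}dz$, the function $S/z^m$ is holomorphic at $0$ with
 value $c$. By \eqref{eq:f},
 \[
      \zeta=z^m\varphi,\qquad \varphi:=\frac{S}{z^m}+\tanh t .
 \]
 By Lemma~\ref{lem:t}, $\varphi$ extends continuously to $0$ with
 \[
     \varphi(0)=
     \begin{cases}
        c+\operatorname{sgn}c & (c\ne0),\\
        \tanh t(0) & (c=0),
     \end{cases}
 \]
 and in both cases $\varphi(0)\ne0$. Moreover, by \eqref{eq:end},
 \[
     |z|\,|d\tanh t|\le \frac{m|\kappa|}{\cosh^2t}\,|dz| ,
 \]
 and the coefficient on the right tends to $0$, because $\kappa$ is bounded
 and either $\kappa\to0$ or $|t|\to\infty$. Thus $z\,d\varphi\to0$.

 Put $\psi:=\varphi^{1/m}$, using a holomorphic branch of the root near
 $\varphi(0)$, and let $w:=z\psi$. Then $\zeta=w^m$. The map $w$ is
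 differentiable at $0$ with differential $\psi(0)\,dz$, and
 $dw=\psi\,dz+z\,d\psi\to\psi(0)\,dz$ as $z\to0$. So $w$ is of class $C^1$,
 and it is a coordinate by the inverse function theorem.
\end{proof}

\begin{corollary}\label{cor:emb}
 The end $p$ is embedded if and only if $m=1$.
\end{corollary}

\begin{proof}
 Near $p$ we have $f=\bigl(S(p)+w^m,\,h(w)\bigr)$. If $m=1$, the immersion
 $f$ is a graph over a punctured disc, hence an embedding.

 Let $m\ge2$, and put $\varepsilon=e^{2\pi i/m}$. On any small circle
 $|w|=r$, the continuous function $h(\varepsilon w)-h(w)$ has mean value
 zero, so it vanishes at some $w$. There $f(\varepsilon w)=f(w)$, although
 $\varepsilon w\ne w$. Hence $f$ is not injective on any punctured
 neighborhood of $p$.
\end{proof}

\begin{proof}[Proof of the Theorem]
 The maps $G$ and $G_*$ are finite at the ends and take different values at
 each point of $M^2$. Hence they have no common pole, and the meromorphic
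 function $G-G_*$ has $\deg G+\deg G_*$ poles, counted with multiplicity.
 For the same reason it has no zeros on $M^2$. As it has equally many zeros
 and poles on $\overline M^2$,
 \[
      \deg G+\deg G_*=m_1+\dots+m_n .
 \]
 Each $m_j$ is at least $1$, which gives the inequality. Equality means that
 $m_j=1$ for all $j$. By Corollary~\ref{cor:emb}, this means that all ends
 are embedded.
\end{proof}

\begin{remark}
 Two intermediate steps of the original proof now follow from
 Lemma~\ref{lem:t}. Since $\kappa+1$ and $\kappa-1$ are holomorphic and do
 not both vanish at $p$, we have $m=1$ if and only if $G$ or $G_*$ is
 unbranched at $p$. This is the criterion of \cite[Proposition~3.12]{KUY}.
 Also, the Hopf differential
 \[
     -\frac{dG\,dG_*}{(G-G_*)^2}=\frac{m^2(1-\kappa^2)}{4z^2}\,dz^2
 \]
 has at most a double pole at $p$.
\end{remark}

\section{Examples}
\label{sec:example}

The following known fronts illustrate the cases in Lemma~\ref{lem:t}. They
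are not used in the proof.

\begin{example}[$\kappa$ constant]
 For real numbers $c$ and $t_0$, take
 \[
     R=z^m,\qquad S=cz^m,\qquad t=t_0-mc\log|z| .
 \]
 Then \eqref{eq:f} is an $m$-fold cover of a front of revolution from
 \cite[Example~4.1]{KUY}. In the terminology used there, it is a snowman for
 $|c|>1$, a horosphere for $|c|=1$, an hourglass for $0<|c|<1$, and a
 cylinder for $c=0$, $t_0\ne0$. When $c=t_0=0$, every point is singular and
 the image is the vertical geodesic $\zeta=0$. This is the degeneration
 excluded by the mean value property in Lemma~\ref{lem:t}.
\end{example}

\begin{example}[$\kappa$ with a pole]
 Near $z=0$, take $R=z^2$, $S=z$ and $t=\Re(1/z)$, so that $\kappa=1/(2z)$.
 Both Gauss maps $z\pm z^2$ are holomorphic and unbranched at $0$, yet
 $m=2$. The function $u$ changes sign on every small circle about $0$, so
 singular points accumulate there. An end of the same kind appears in
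 \cite[Remark~3.5]{KUY}. Thus meromorphy of the Gauss maps alone does not
 give Lemma~\ref{lem:t}.
\end{example}

\end{document}
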